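# A short entropy proof of the Jang–Velázquez non-existence theorem for radiating gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Velázquez showed that a two-temperature gas coupled to radiation has no static non-LTE state, provided that a certain level set is a smooth curve and the incoming radiation is not exceptional. We prove this by a pointwise entropy identity that needs neither proviso. We then determine exactly when a static state of any kind exists, which corrects their exceptional condition. We also give one short proof of their three LTE existence theorems.

## 1. The problem and the results

### The system

Let $\Omega\subset\mathbb R^3$ be nonempty, bounded, open and convex. Fix $\epsilon,\sigma,m_0>0$ and an incoming radiation profile $0\le f\in L^1(\mathbb S^2)$. Write $\langle\cdot\rangle$ for the mean over $n\in\mathbb S^2$, and put
$$s(y,n)=\sup\{t>0:\ y-tn\in\Omega\}.$$

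The unknowns are the densities $\rho_j(y)>0$ and temperatures $T_j(y)>0$ of the ground state ($j=1$) and the excited state ($j=2$), and an intensity $G(y,n)\ge0$ with $g(y):=\langle G\rangle<\infty$. The gas is at rest, so its velocity distributions are
$$M_j(v)=\rho_j(\pi T_j)^{-3/2}e^{-|v|^2/T_j}.$$
Nonelastic collisions and radiation produce excited molecules at the rates
$$K(v)=\iint W_+\,\big[M_1(v_1)M_1(v_2)-M_2(v)M_1(v_4)\big]\,d\omega\,dv_4,$$
$$R(v)=4\pi\big[gM_1(v)-(1+g)M_2(v)\big].$$
Here $|v_1|^2+|v_2|^2=|v|^2+|v_4|^2+2\epsilon$. The kernel $W_+=W_+(v-v_4,\omega)\ge0$ is arbitrary, except that it is not almost everywhere zero and both terms of $K$ have finite mass and energy.

The stationary system of [1, §5] is
$$\int(\sigma K+R)\,dv=0,\tag{1a}$$
$$\int\Big[\sigma\big(\tfrac12|v|^2+\epsilon\big)K+\tfrac12|v|^2R\Big]dv=0,\tag{1b}$$
$$\int\big(\tfrac12|v|^2+\epsilon\big)(\sigma K+R)\,dv=0,\tag{1c}$$
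$$\nabla(\rho_1T_1)=\nabla(\rho_2T_2)=0,\tag{1d}$$
$$n\cdot\nabla G=\epsilon\big(\rho_2(1+G)-\rho_1G\big),\qquad G=f(n)\ \text{on the incoming boundary},\tag{1e}$$
$$\int_\Omega(\rho_1+\rho_2)\,dy=m_0.\tag{1f}$$

In the notation of [1], $\epsilon=\epsilon_0$ and (1a) is $\sigma H^{(2)}+Q^{(2)}=0$. Equations (1b) and (1c) are $\sigma J_e^{(j)}+J_r^{(j)}=0$ for $j=1,2$, where $J_e^{(1)}=-J_e^{(2)}$. We have written these terms as the moments that define them. The closed form printed for $J_e^{(2)}$ in [1] contains a slip, which the appendix addresses.

As in [1], transport equations are solved along rays. All equations need only hold almost everywhere. A solution is in *local thermodynamic equilibrium* (LTE) if $T_1=T_2$ and $\rho_2/\rho_1=e^{-2\epsilon/T_1}$ almost everywhere. Otherwise it is *non-LTE*.

### What was known

The kinetic model is due to Rossani, Spiga and Monaco [2]. System (1) and the following theorem are due to Jang and Velázquez.

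> **[1, Theorem 5.3].** Suppose that $\partial\Omega\in C^1$, and that the level set $\{L(T_1,T_2)=m_0/|\Omega|\}$ of a certain function $L$, built from collision integrals, is a smooth curve. Then (1), "in the non-LTE case", has no solution unless
> $$\operatorname{div}\big\langle nf(n)e^{-As(y,n)}\big\rangle=0\quad\text{in }\Omega,\ \text{for some }A>0.\tag{2}$$

Their proof reduces the collision moments to three multiple integrals and eliminates the densities. It asserts that the resulting equations for $(T_1,T_2)$ have a discrete solution set, and it parametrizes the level curve. It then computes the divergence of the radiative flux, using a singular kernel and a Dirac mass. The curve hypothesis is checked numerically, for hard spheres on $[10,12]^2$. I know of no other proof.

### What is new

**Theorem 1.**

**(a)** System (1) has no non-LTE solution, whatever $f$ is. Indeed, at any point where (1a)–(1c) hold,
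$$T_1=T_2=:T,\qquad \frac{\rho_2}{\rho_1}=e^{-2\epsilon/T}=\frac g{1+g}.$$

**(b)** System (1) has a solution, necessarily in LTE, if and only if there is $c>0$ such that
$$\big\langle (f-c)\,e^{-\kappa_c s(y,\cdot)}\big\rangle=0\quad\text{for all }y\in\Omega,\qquad\text{where }\ \kappa_c=\frac{\epsilon m_0}{(1+2c)|\Omega|}.\tag{3}$$

Part (a) gives the non-existence of non-LTE solutions without the curve hypothesis, the boundary regularity or the exception (2). Its proof evaluates no collision integral and uses no differential equation.

One could also read [1, Theorem 5.3] as excluding LTE solutions of (1). On that reading it is false, and part (b) is the correct statement. To see this, note that $n\cdot\nabla s=1$, so
$$\operatorname{div}\langle n\varphi(n)e^{-As}\rangle=-A\langle\varphi e^{-As}\rangle .$$
Thus (2) forces $f=0$, whereas every constant $f=c>0$ admits the black-body equilibrium. The same identity shows that (3) is precisely (2) with $f-c$ in place of $f$ and $A=\kappa_c$. The constant $c$ is lost in the last step of [1], where an integral over $\Omega$ is taken over $\mathbb R^3$.

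Section 2 contains the whole proof of Theorem 1. The remaining sections are complements. Section 3 shows that (3) fails generically, and Section 4 treats the LTE existence theorems of [1].

## 2. Proof of Theorem 1

We test against a logarithm, as in Boltzmann's H-theorem. Entropy arguments for other radiation problems appear in [3, 4]. The point here is that the two energy equations force each process to balance particle number separately.

**Part (a).** Subtracting (1b) from (1c) gives $\int R=0$. Hence, by (1a) and (1c),
$$\int K\,dv=\int R\,dv=0,\qquad \int|v|^2(\sigma K+R)\,dv=0.\tag{4}$$

Put $\alpha=e^{-2\epsilon/T_1}$ and $\beta=g/(1+g)$. Conservation of energy gives $M_1(v_1)M_1(v_2)=\alpha M_1(v)M_1(v_4)$. Therefore
$$K=a(v)\,(\alpha M_1-M_2),\qquad R=4\pi(1+g)\,(\beta M_1-M_2),$$
where $a(v)=\iint W_+M_1(v_4)\,d\omega\,dv_4>0$. Since $\int R=0$, we have $\beta=\rho_2/\rho_1>0$.

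Both $\log(\alpha M_1/M_2)$ and $\log(\beta M_1/M_2)$ have the form $\text{const}+\lambda|v|^2$, with the same $\lambda=1/T_2-1/T_1$. So (4) gives
$$\sigma\int K\log\frac{\alpha M_1}{M_2}\,dv+\int R\log\frac{\beta M_1}{M_2}\,dv=\lambda\int|v|^2(\sigma K+R)\,dv=0 .$$
For positive $x\ne z$ we have $(x-z)\log(x/z)>0$. Both integrands on the left are therefore nonnegative, so both vanish. This means $M_2=\alpha M_1=\beta M_1$, which is (a). ∎

**Part (b).** Consider a solution. By (a) and (1d), the ratio $\rho_2/\rho_1=\rho_2T_2/(\rho_1T_1)$ is constant. By (a) again, $T$ and $g=:c>0$ are constant. By (1d), so are $\rho_1$ and $\rho_2$. Now (1f) yields
$$\rho_1=\frac{(1+c)\kappa_c}{\epsilon},\qquad \rho_2=\frac{c\,\kappa_c}{\epsilon},\qquad T_1=T_2=\frac{2\epsilon}{\log(1+1/c)}.\tag{5}$$
Equation (1e) becomes $n\cdot\nabla G=\kappa_c(c-G)$, whose solution is
$$G=c+(f-c)e^{-\kappa_cs}.\tag{6}$$
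Thus $\langle G\rangle=c$ is condition (3). It holds for every $y$, and not just almost every $y$, because $s(\cdot,n)$ is concave and hence continuous on $\Omega$.

Conversely, assume (3) and define the unknowns by (5) and (6). Then $G\ge0$, $g=c$ and $K=R=0$, so all of (1) holds. ∎

## 3. Generic non-existence

The conclusion drawn in [1] is that static solutions do not exist for generic boundary data. This remains true under the corrected condition.

**Corollary 2.** For all $f$ in an open dense subset of $\{f\in L^1(\mathbb S^2):f\ge0\}$, system (1) has no solution of any kind.

*Proof.* Let $E$ be the set of $f\ge 0$ that satisfy (3) for some $c>0$. We show that $E\cup\{0\}$ is closed and has dense complement.

We have $0\le\kappa_cs\le N:=\epsilon m_0\operatorname{diam}(\Omega)/|\Omega|$, so (3) implies $e^{-N}\langle f\rangle\le c\le e^N\langle f\rangle$. If $f_k\in E$ and $f_k\to f\neq0$, a subsequence of the corresponding $c_k$ therefore converges to some $c>0$, and (3) passes to the limit. Thus $E\cup\{0\}$ is closed.

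For density, fix distinct $y,y'\in\Omega$ and put $\delta(n)=s(y',n)-s(y,n)$. This function is continuous and equals $\pm|y'-y|$ at $n=\pm(y'-y)/|y'-y|$. So its positive and negative parts $\delta_\pm$ are both nonzero.

Given $f$ and $c$, impose (3) on $f+t_+\delta_++t_-\delta_-$ at the two points $y$ and $y'$. This is a linear system for $(t_+,t_-)$ with matrix
$$\begin{pmatrix}\langle\delta_+e^{-\kappa_cs(y,\cdot)}\rangle&\langle\delta_-e^{-\kappa_cs(y,\cdot)}\rangle\\ \langle\delta_+e^{-\kappa_cs(y',\cdot)}\rangle&\langle\delta_-e^{-\kappa_cs(y',\cdot)}\rangle\end{pmatrix}.$$
Its entries are positive, and in each column the diagonal entry is strictly the larger. The determinant is therefore positive, and $(t_+,t_-)$ is a smooth function of $c$. The image of this function has area zero. Hence there are arbitrarily small $t_\pm>0$ with $f+t_+\delta_++t_-\delta_-\notin E\cup\{0\}$. ∎

## 4. The LTE existence theorems

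The other results highlighted in [1] concern the static LTE model
$$\nabla(\xi+\vartheta)=0,\qquad\int_\Omega\xi=b_2,\qquad\operatorname{div}\langle nH\rangle=0,\qquad n\cdot\nabla H=b\,(e^\vartheta-H),\tag{7}$$
with $H=f(n)$ on the incoming boundary. (In the first equation [1] writes $\theta$, a constant multiple of $\vartheta$. Such a factor only carries over to the formula for $\xi$ below.)

The proof in [1], like the related ones in [3, 5], differentiates an integral formula for the flux. This calculation can be skipped, because averaging the equation first turns (7) into a pure scattering problem. What remains is the classical contraction argument of transport theory; see Case and Zweifel [6], Egger and Schlottbom [7, §3], and [3, §2]. In this section I claim only the shortcut.

**Theorem 3** ([1, Theorem 3.7], without boundary regularity). Let $b>0$, $b_2\in\mathbb R$, and let $0\le f\in L^1(\mathbb S^2)$ be nonzero. Then (7) has exactly one solution with $e^\vartheta\in L^1(\Omega)$. For this solution $\vartheta$ is bounded.

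The assumption $f\neq0$, implicit in [1], is necessary: $f=0$ would force $e^\vartheta=0$.

*Proof.* Put $w=e^\vartheta$. Let $\tilde w(z,n)$ equal $w(z)$ for $z\in\Omega$ and $f(n)$ for $z\notin\Omega$. The transport equation and its boundary condition say exactly that
$$H=H_w(y,n):=\int_0^\infty be^{-bt}\,\tilde w(y-tn,n)\,dt .$$
Averaging the transport equation gives $\operatorname{div}\langle nH\rangle=b(w-\langle H\rangle)$ in distributions. So the flux condition is equivalent to $w=\langle H_w\rangle$.

After a translation, $\Omega$ lies in a slab $\{0<y_1<D\}$, so $s\le\ell(n):=D/|n_1|$. Extending $w-w'$ by zero, we have on $\Omega$
$$\langle H_w\rangle-\langle H_{w'}\rangle=\Big\langle\int_0^{\ell}be^{-bt}(w-w')(y-tn)\,dt\Big\rangle .$$
This is an average of translates of $w-w'$ with total weight $1-\langle e^{-b\ell}\rangle<1$. Also $|\langle H_0\rangle|\le\langle|f|\rangle$. Hence $w\mapsto\langle H_w\rangle$ is a contraction on both $L^\infty(\Omega)$ and $L^1(\Omega)$. It has a bounded fixed point, which is unique in $L^1$.

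If $w\ge0$, then $\langle H_w\rangle\ge\langle fe^{-b\ell}\rangle>0$. Iterating from $0$ shows that the fixed point obeys this lower bound. So $\vartheta=\log w$ is bounded. Finally $\xi=C-\vartheta$, and $\int_\Omega\xi=b_2$ determines the constant $C$. ∎

The $L^\infty$ argument applies unchanged when $\Omega$ is the slab itself, with the mass condition taken over $0<y_1<D$. By uniqueness, $w$ then depends only on $y_1$. This gives [1, Theorem 3.6]. Allowing signed $f$ and omitting the logarithm gives the linearized result [1, Theorem 3.4], in which $w=\alpha_0\theta$.

In all three cases $w$ is uniformly continuous. Indeed, by polar coordinates, $\langle H_w\rangle$ is a sum of convolutions of integrable kernels with the bounded functions $w\mathbf 1_\Omega$ and $\mathbf 1_{\Omega^c}$.

## Appendix. The closed formulas printed in [1]

Nothing above depends on this appendix. It reconciles our statements with the formulas in [1].

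Fix $T_1$ and let $Z_T(v)=(\pi T)^{-3/2}e^{-|v|^2/T}$. Integrating over $v,v_4,\omega$, define
$$p(T)=\iiint W_+Z_T(v)Z_{T_1}(v_4),\qquad \mu(T)=\frac1{p(T)}\iiint\tfrac12|v|^2\,W_+Z_T(v)Z_{T_1}(v_4).$$
Write $p_j=p(T_j)$ and $\mu_j=\mu(T_j)$. The definition of $J_e^{(2)}$ in [1] gives
$$\tfrac34J_e^{(2)}=\int\big(\tfrac12|v|^2+\epsilon\big)K\,dv=\rho_1^2\alpha p_1(\mu_1+\epsilon)-\rho_1\rho_2(p_2\mu_2+\epsilon p_2).$$
The printed closed form has $\epsilon p_1$ in place of the final $\epsilon p_2$, because its integral $\mathcal B$ carries the weight $\frac12|v|^2$ instead of $\frac12|v|^2+\epsilon$. Theorem 1 treats the system as defined, for every kernel. For hard spheres, the only explicit kernels in [1], the slip makes no difference.

**Theorem 1 holds for hard spheres with the printed formula too.** We still obtain $\int K=\int R=0$, that is, $\rho_1\alpha p_1=\rho_2p_2$ and $g\rho_1=(1+g)\rho_2$. The printed version of (1c) then reads
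$$\sigma\rho_2\Delta+3\pi g\,(T_2-T_1)=0,\qquad \Delta:=p_2(\mu_2-\mu_1)-\epsilon(p_2-p_1).$$
It suffices to show that $\Delta/(T_2-T_1)>0$ for $T_1\ne T_2$. This forces $T_1=T_2$, where the two formulas agree.

For hard spheres, $\int W_+d\omega=C\sqrt{|v-v_4|^2+4\epsilon}$. Hence $p(T)=C\,\mathbb E\sqrt{\tau X+4\epsilon}$, where $\tau=T+T_1$, $X=|z|^2$, and $z$ has density $Z_1$. Since $\mathbb EX=\frac32$, we have $p\ge2C\sqrt\epsilon$ and $0<p'\le3C/(8\sqrt\epsilon)$. Consequently
$$\epsilon|p_2-p_1|\le\tfrac3{16}\,p_2\,|T_2-T_1| .$$
Differentiating each of the two expressions for $p$ gives
$$\mu(T)=\frac{3T}4+\frac{T^2}{4\tau}\cdot\frac{2\tau p'}{p},\qquad \frac{2\tau p'}p=1-4\epsilon\,\frac{\mathbb E(\tau X+4\epsilon)^{-1/2}}{\mathbb E(\tau X+4\epsilon)^{1/2}} .$$
Both $T^2/\tau$ and $2\tau p'/p$ are positive and increasing in $T$, so $\mu'\ge\frac34$. Thus $\Delta/(T_2-T_1)\ge\frac9{16}p_2>0$. ∎

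**The curve hypothesis does not exclude the black-body example.** Put $r=\alpha p_1/p_2$. Substituting into the definition of $L$ in [1] gives
$$L=\frac{3\pi}\sigma\cdot\frac{r+1}{r-1}\cdot\frac{T_2-T_1}{\Delta}.$$
For hard spheres, $L$ is therefore positive exactly on the open set $\{r>1\}$, and it is smooth there. Along the ray $T_2=T_1/2$, we have $r\to0$ as $T_1\to0$ and $r\to2/\sqrt3$ as $T_1\to\infty$. So $L$ takes every sufficiently large value. By Sard's theorem, for almost every large $m_0$ the level set $\{L=m_0/|\Omega|\}$ is a nonempty smooth one-dimensional manifold. For these $m_0$, as for all others, $f=c>0$ admits a solution and violates (2).

## References

Theorem numbers and formulas quoted from [1] refer to its arXiv text.

1. J. W. Jang and J. J. L. Velázquez, *LTE and Non-LTE Solutions in Gases Interacting with Radiation*, arXiv:2109.10071.
2. A. Rossani, G. Spiga and R. Monaco, *Kinetic approach for two-level atoms interacting with monochromatic photons*, Mech. Res. Commun. 24 (1997).
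3. J. W. Jang and J. J. L. Velázquez, *On the temperature distribution of a body heated by radiation*, arXiv:2211.11289.
4. E. Demattè, *On a kinetic equation describing the behavior of a gas interacting mainly with radiation*, arXiv:2208.04212.
5. E. Demattè, J. W. Jang and J. J. L. Velázquez, *Compactness and existence theory for a general class of stationary radiative transfer equations*, arXiv:2401.12828.
6. K. M. Case and P. F. Zweifel, *Existence and uniqueness theorems for the neutron transport equation*, J. Math. Phys. 4 (1963), 1376–1385.
7. H. Egger and M. Schlottbom, *An $L^p$ theory for stationary radiative transfer*, arXiv:1304.6504.
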